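# FPT Approximation using Treewidth: A Short Proof for Capacitated Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small treewidth makes many graph problems tractable, but capacitated vertex cover is W[1]-hard for this parameter. Chu and Lin showed that, given a tree decomposition of width $w$, it can be approximated within a factor $1+\mathcal O(1/(w^2\log n))$ in time $(w\log n)^{\mathcal O(w)}n^{\mathcal O(1)}$ with every capacity respected. We give a short proof of their theorem. We replace the capacity constraints by a penalty that leaves the optimum unchanged. A count of the edges inside the cover shows that rounding the outdegrees hardly affects the penalized cost, and a plain dynamic program minimizes the rounded cost exactly.

## 1 Introduction

The input of the capacitated vertex cover problem (CVC) is a graph $G$ in which each vertex $v$ has a capacity $c(v)$. Every edge must be assigned to one of its endpoints, no vertex $v$ may receive more than $c(v)$ edges, and as few vertices as possible should be used. Guha et al. [9] introduced a version in which vertices may be bought repeatedly. The version with hard capacities, which we study, is due to Chuzhoy and Naor [5].

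CVC contains vertex cover, so it is NP-hard. It has a polynomial-time $2$-approximation [8]. On graphs of treewidth $w$ it can be solved in time $n^{\mathcal O(w)}$, but it is W[1]-hard when parameterized by $w$ [6]. An exact FPT algorithm, meaning one with running time $f(w)n^{\mathcal O(1)}$, is therefore unlikely.

Approximation gets around this barrier. Lampis [10] gave an FPT algorithm whose cover is no larger than the optimum but may exceed the capacities by a factor $1+\epsilon$. Dreier, Ganian and Hamm [7] proved a meta-theorem in which the constraints are likewise approximated. Chu and Lin [4] obtained a $(1+o(1))$-approximation that respects the capacities. Their theorem is an ingredient of the recent approximation scheme of Lampis and Vasilakis for planar graphs [11]. We reprove it in the following form.

**Theorem 1.** *Given a CVC instance $I=(G,c)$ on $n$ vertices, a tree decomposition of $G$ of width $w$, and $\epsilon\in(0,1]$, a deterministic algorithm running in time $(w\log n/\epsilon)^{\mathcal O(w)}n^{\mathcal O(1)}$ finds a feasible solution of size at most $(1+\epsilon)\,opt(I)$, or correctly reports that no feasible solution exists.*

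Take $\epsilon=1/\lceil w^2\log n\rceil$ and output the size of the solution. This gives an integer in $[opt(I),\,(1+1/(w^2\log n))\,opt(I)]$ in time $(w\log n)^{\mathcal O(w)}n^{\mathcal O(1)}$, which is the main theorem of Chu and Lin [4, Theorem 1]. The running time is FPT because $(\ln n)^w\le w!\,n$. Their results on target set selection and vector dominating set use a separate method and are not treated here.

**Open problems and future work.** Our argument needs all vertices to have the same cost, and it says nothing about weighted CVC. It also leaves open whether time $2^{\mathcal O(w)}n^{\mathcal O(1)}$ is possible for each fixed $\epsilon$.

### 1.1 Overview of our techniques

**The earlier proof.** Direct every edge towards the vertex that covers it. A dynamic program stores an outdegree for each vertex of a bag, and its tables become small once these numbers are rounded. The difficulty is that a rounded number cannot tell whether a capacity is respected.

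Chu and Lin resolve this inside the dynamic program. At each forgetting node, they run a flow computation on each candidate record. Their analysis introduces a second family of exact tables and proves that each family approximates the other. This induction carries two sequences of error bounds, and it repairs a partial solution at every forgetting node.

**The present proof.** We never test a capacity in the dynamic program. There are three steps.

1. Allow every orientation, and charge one unit for each edge in excess of a capacity. Reversing single edges removes all excess without raising the cost, so the optimum is unchanged.
2. Compute this cost from outdegrees that are rounded upwards. Only vertices of the cover $S$ are affected, and their outdegrees add up to $|E[S]|\le w|S|$. Hence the cost of *every* orientation changes by a small factor only.
3. Minimize the rounded cost exactly.

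The error analysis thus concerns one fixed orientation, and no tables have to be compared. There is one family of tables and one rule for all nodes. The only flow computation is the initial test of feasibility.

**Sources of the ideas.** Rounded addition along a balanced decomposition is due to Lampis [10], and Lemma 5 is a one-sided form of his bound for shallow addition trees. Rounding outdegrees rather than indegrees, so that the error can be charged to the solution size, is the idea of Chu and Lin [4]. Repairing one unit of overload with at most one new vertex appears in Becker [2, Lemma 2] and in [4], both times through augmenting paths. Orientations with degree penalties were studied in [1]. Our contribution is the penalized cost and the uniform estimate in step 2, which together separate the repair from the dynamic program.

### 1.2 Organization of the Paper

Section 2 fixes the notation and prepares the tree decomposition. Section 3 carries out step 1. Section 4 carries out steps 2 and 3 and proves Theorem 1.

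## 2 Preliminaries

### 2.1 Basic Notations

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices and at least one edge, and $\mathbb N=\{0,1,2,\dots\}$. We write $d(v)$ for the degree of $v$, and $E[S]$ for the set of edges with both endpoints in $S$. In an orientation $O$ of $G$, the outdegree and indegree of $v$ are $D^+_O(v)$ and $D^-_O(v)=d(v)-D^+_O(v)$.

For $\gamma>0$ let $Q_\gamma=\{0\}\cup\{\lfloor(1+\gamma)^i\rfloor : i\in\mathbb N\}$. For $t\in\mathbb N$ let $\lceil t\rceil_\gamma$ be the least element of $Q_\gamma$ that is at least $t$. Then
$$t\le\lceil t\rceil_\gamma\le(1+\gamma)t. \tag{1}$$
Indeed, for an integer $t\ge1$ the interval $[t,(1+\gamma)t]$ contains a power of $1+\gamma$, and hence also its floor.

### 2.2 The Problem

Let $c:V\to\mathbb N$. As in [4], we describe solutions by orientations. An orientation $O$ is *feasible* if $D^-_O(v)\le c(v)$ for all $v$. Its *cover* is $S(O)=\{v: D^-_O(v)>0\}$ and its *size* is $|S(O)|$. The least size of a feasible orientation is $opt(I)$.

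Finding some feasible orientation, regardless of size, takes polynomial time. It is the bipartite matching problem of assigning each edge to an endpoint, with $v$ used at most $c(v)$ times. If there is no such assignment, the algorithm says so and stops. From now on we fix a feasible orientation $F$.

### 2.3 Tree Decomposition

A tree decomposition of $G$ is a rooted tree $T$ with a bag $X_\alpha\subseteq V$ at each node $\alpha$. Every edge lies within some bag, and for each vertex $v$ the nodes whose bags contain $v$ form a nonempty subtree. We denote the top node of this subtree by $\tau(v)$. The width is the largest bag size minus one. As usual, the given decomposition is assumed to have $n^{\mathcal O(1)}$ nodes.

We use two standard facts. First, every nonempty subgraph of a graph of treewidth at most $w$ has a vertex of degree at most $w$. Therefore
$$|E[S]|\le w|S|\qquad\text{for all }S\subseteq V. \tag{2}$$
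Second, decompositions can be balanced, a fact that is also used in [4, 10].

**Lemma 2** (Bodlaender and Hagerup [3]). *A tree decomposition of width $w$ of an $n$-vertex graph can be transformed in polynomial time into one of width at most $3w+2$ whose tree is binary and has $\mathcal O(\log n)$ levels.*

Apply Lemma 2, and give each edge to one node whose bag contains it. We say that this node *holds* the edge. Replace each node that holds $j\ge2$ edges by a path of $j$ nodes with the same bag, holding one edge each. Since $j=\mathcal O(w^2)$, the new tree has $h=\mathcal O(w^2\log n)$ levels. It has $n^{\mathcal O(1)}$ nodes. Each node has at most two children, holds at most one edge, and has a bag of size at most $3w+3$.

From now on $T$, $X_\alpha$ and $\tau$ refer to this decomposition, and $\alpha_0$ is its root. The letter $w$ still denotes the original width.

## 3 Exact Reformulation of CVC

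Let a vertex pay one unit for an incoming edge if that edge is its first or is beyond its capacity. Formally, for $v\in V$ and any integer $t$, put
$$p_v(t)=\bigl|\{\,i\in\mathbb N : 1\le i\le t,\ \text{and } (i=1 \text{ or } i>c(v))\,\}\bigr|.$$
Thus $p_v(t)=0$ for $t\le0$, and $p_v(t)-p_v(t-1)\in\{0,1\}$ for every $t$. The *cost* of an arbitrary orientation $O$ is
$$P(O)=\sum_{v\in V}p_v\bigl(D^-_O(v)\bigr).$$
By definition, $|S(O)|\le P(O)\le|E|$, and $P(O)=|S(O)|$ when $O$ is feasible. The next lemma shows that the minimum of $P$ over all orientations is $opt(I)$.

**Lemma 3.** *From any orientation $O$ one can compute in polynomial time a feasible orientation of size at most $P(O)$.*

*Proof.* Suppose that $D^-_O(v)>c(v)$ for some $v$. As $D^-_F(v)\le c(v)$, some edge $\{u,v\}$ points to $v$ in $O$ and to $u$ in $F$. Reverse it in $O$. The payment of $v$ falls by one and that of $u$ rises by at most one, so the cost does not increase.

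Repeat this while some capacity is exceeded. Each step reduces the number of edges on which $O$ and $F$ disagree. After at most $|E|$ steps the orientation is therefore feasible, and then its size equals its cost. ∎

## 4 Approximation Algorithm for CVC

Decreasing $\epsilon$ by a factor of at most two, we may assume that $1/\epsilon$ is an integer. Set $\gamma=\epsilon/(4wh)$.

### 4.1 Recursive Rule for the Records

Fix any orientation $O$. Let $e_\alpha(v)=1$ if $\alpha$ holds an edge that leaves $v$ in $O$, and let $e_\alpha(v)=0$ otherwise. The *record* of $O$ at $\alpha$ is a pair $(x_\alpha,k_\alpha)$, where $x_\alpha:X_\alpha\to Q_\gamma$ counts outgoing edges with rounding and $k_\alpha\in\mathbb N$ adds up payments. It is defined from the leaves upwards by
$$
\begin{aligned}
x_\alpha(v)&=\Bigl\lceil\, e_\alpha(v)+\sum_\beta x_\beta(v)\Bigr\rceil_\gamma\qquad (v\in X_\alpha),\\
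k_\alpha&=\sum_\beta k_\beta+\sum_{v:\ \tau(v)=\alpha}p_v\bigl(d(v)-x_\alpha(v)\bigr).
\end{aligned}\tag{3}
$$
Here $\beta$ ranges over the children of $\alpha$, and $x_\beta(v)$ is read as $0$ when $v\notin X_\beta$.

The *rounded outdegree* of $v$ is $\hat D_O(v)=x_{\tau(v)}(v)$. The *rounded cost* of $O$ is
$$\hat P(O)=k_{\alpha_0}=\sum_{v\in V}p_v\bigl(d(v)-\hat D_O(v)\bigr).$$

**Theorem 4.** *The rounded cost has the following properties.*

* **(A)** *Every orientation $O$ satisfies $\hat P(O)\le P(O)\le(1+\epsilon)\hat P(O)$.*
* **(B)** *An orientation minimizing $\hat P$ can be found in time $(w\log n/\epsilon)^{\mathcal O(w)}n^{\mathcal O(1)}$.*

*Proof of Theorem 1.* Use (B) to find an orientation $O$ minimizing $\hat P$. If $O^*$ is a feasible orientation of size $opt(I)$, then (A) gives
$$P(O)\le(1+\epsilon)\hat P(O)\le(1+\epsilon)\hat P(O^*)\le(1+\epsilon)P(O^*)=(1+\epsilon)\,opt(I).$$
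Apply Lemma 3 to $O$ and output the result. ∎

Both parts of Theorem 4 use the following bound on the rounding error.

**Lemma 5.** *For every orientation $O$ and vertex $v$,*
$$D^+_O(v)\le\hat D_O(v)\le\Bigl(1+\frac{\epsilon}{2w}\Bigr)D^+_O(v).$$
*Moreover, $x_\alpha(v)\le 2n$ whenever $v\in X_\alpha$.*

*Proof.* Let $s_\alpha$ be the number of edges leaving $v$ that are held in the subtree rooted at $\alpha$. Then $s_\alpha=e_\alpha(v)+\sum_\beta s_\beta$ and $s_{\tau(v)}=D^+_O(v)$.

Suppose $v\in X_\alpha$. If a child $\beta$ has $v\notin X_\beta$, then no bag below $\beta$ contains $v$, so $s_\beta=0=x_\beta(v)$. Hence (1), (3) and induction give
$$s_\alpha\le x_\alpha(v)\le(1+\gamma)^j s_\alpha$$
whenever the subtree rooted at $\alpha$ has at most $j$ levels. Both claims follow, since $s_\alpha\le n$ and $(1+\gamma)^h\le \exp(\epsilon/(4w))\le1+\epsilon/(2w)$. ∎

### 4.2 Proof of Theorem 4

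**Proof of (A).** Let $S=S(O)$. A vertex $v$ contributes
$$p_v\bigl(d(v)-D^+_O(v)\bigr)-p_v\bigl(d(v)-\hat D_O(v)\bigr)$$
to $P(O)-\hat P(O)$. Since $p_v$ grows in steps of $0$ or $1$, Lemma 5 places this contribution between $0$ and $\frac{\epsilon}{2w}D^+_O(v)$. For $v\notin S$ it is $0$, because neither argument of $p_v$ is positive.

Every edge points to a vertex of $S$, so the edges leaving vertices of $S$ are exactly those of $E[S]$. By (2),
$$0\le P(O)-\hat P(O)\le\frac{\epsilon}{2w}\sum_{v\in S}D^+_O(v)=\frac{\epsilon}{2w}\,|E[S]|\le\frac\epsilon2\,|S|\le\frac\epsilon2\,P(O).$$
This proves (A), as $(1+\epsilon)(1-\epsilon/2)\ge1$ for $0<\epsilon\le1$.

**Proof of (B).** Let the table $R_\alpha$ be the set of records at $\alpha$ of all orientations of $G$. We compute the tables from the leaves upwards. At a node $\alpha$, choose one record from the table of each child and a direction for the edge held by $\alpha$, if there is one. Apply (3) to every such choice.

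This produces exactly $R_\alpha$. Every orientation determines a choice. Conversely, a record depends only on the edges held in its subtree. The node $\alpha$ and the subtrees of its children hold disjoint sets of edges, so every choice arises from some orientation.

With each record, store one choice that produces it. Tracing these choices down from a root record with the least $k_{\alpha_0}$ gives an orientation minimizing $\hat P$.

It remains to bound the time. By (A), $0\le k_\alpha\le\hat P(O)\le P(O)\le|E|$. By Lemma 5, each $x_\alpha(v)$ lies in $Q_\gamma\cap[0,2n]$. This set has
$$q=\mathcal O(\gamma^{-1}\log n)=\mathcal O(w^3\log^2 n/\epsilon)$$
elements, and it can be listed by exact rational arithmetic in time polynomial in $\gamma^{-1}\log n$. Each table therefore has at most $M=q^{3w+3}(|E|+1)$ records, and each of the $n^{\mathcal O(1)}$ nodes examines at most $2M^2$ choices. The total time is $(w\log n/\epsilon)^{\mathcal O(w)}n^{\mathcal O(1)}$. ∎
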